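\documentclass[12pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
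\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fP}{\mathfrak P}
\newcommand{\oD}{\overline{\mathcal D}}
\newcommand{\sE}{\mathsf E}
\newcommand{\sV}{\mathsf V}
\newcommand{\src}{\mathsf s}
\newcommand{\bw}{\mathbf w}

\title[Fej\'er--Riesz factorization for graphs of algebras]{Fej\'er--Riesz factorization for graphs of $C^*$-algebras and a characterization of virtually free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Fej\'er--Riesz theorem, with the half-length bound and
without strict positivity, for algebraic amalgamated free products and
HNN extensions of arbitrary unital $C^*$-algebras over
finite-dimensional subalgebras. The coefficients may be matrices of any
size. They may be arbitrary bounded operators exactly when the vertex
algebras are finite-dimensional. For group algebras we determine the
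full range of the operator-valued theorem. A finite symmetric subset of
a group admits sharp factorization if and only if its Cayley graph is
chordal, and a finitely generated group satisfies the theorem, with or
without degree bounds, if and only if it is virtually free. The proofs
also settle a conjecture of Bakonyi and Timotin on extensions of
positive definite functions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

If a trigonometric polynomial $\sum_{n=-d}^{d}A_nz^n$ with coefficients
in $B(\cH)$ is positive semidefinite on the unit circle, then it is the
hermitian square of a polynomial $\sum_{n=0}^{d}B_nz^n$. This is
Rosenblum's form of the Fej\'er--Riesz theorem \cite{Ro}. Three features
set it apart from most sums-of-squares theorems: the coefficients are
operators, the polynomial may be singular, and the factor needs only half
of the support.

All three features persist for free groups \cite{Mc,BT07,Oz}. Free
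products of finite abelian groups were treated in \cite{JKM}, with a
slightly weaker bound. Recently Jindal, Klep, Levenson and McCullough
\cite[Theorem~1.1]{JKLM} obtained the sharp theorem for the algebraic free
products
\begin{equation}\label{e:free}
 \C[F_r]*\cA_1*\cdots*\cA_s
\end{equation}
with finite-dimensional $C^*$-algebras $\cA_j$. For general virtually free
groups a scalar result without bounds is known; see \cite[Section~6]{NT}
and the account in \cite[Section~1.5]{JKLM}. On $\Z^2$, positive matrix
polynomials factor \cite{DKMV}, but there are no degree bounds
\cite{Sch}, and so the operator-valued statement fails.

This paper extends the theorem of \cite{JKLM} and finds its limits. We
allow the factors in \eqref{e:free} to be arbitrary unital
$C^*$-algebras, and we allow amalgamation and HNN extension over
finite-dimensional subalgebras. For groups we prove converses as well.
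They identify every finite support, and every finitely generated group, for
which operator-valued factorization holds.

We begin with an algebra that accommodates all of these constructions.
Tensor products without a subscript are algebraic.

\subsection{The path algebra}\label{ss:path}
Let $\cD$ be a unital $*$-algebra with a $C^*$-norm, and let $\oD$ be its
completion. Let $\sE$ be a finite set of \emph{edges} with a
fixed-point-free involution $e\mapsto\bar e$. For each $e\in\sE$ fix a
nonzero finite-dimensional $C^*$-algebra $\cC_e=\cC_{\bar e}$ and an
injective $*$-homomorphism $\alpha_e:\cC_e\to\cD$, not necessarily unital.
Put $p_e=\alpha_e(1)$. The \emph{path algebra} $\fP$ is the universal
$*$-algebra generated by $\cD$ and elements $u_e$, with the same unit as
$\cD$, subject to
\begin{equation}\label{e:relations}
 u_e^*=u_{\bar e},\qquad u_e^*u_e=p_e,\qquad u_ep_e=u_e,\qquad
 u_e\alpha_e(c)=\alpha_{\bar e}(c)u_e\quad(c\in\cC_e).
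\end{equation}
Compare \cite{FF}. A \emph{representation} of $\fP$ is a unital
$*$-representation by bounded operators on a Hilbert space that is
contractive on $\cD$. Contractivity is automatic if $\cD$ is a
$C^*$-algebra or a finite direct sum of group algebras with the full norm.

\subsection{Graphs of algebras}\label{ss:graphs}
Suppose $\sE$ is the set of oriented edges of a finite connected graph
with vertex set $\sV$, and write $\src(e)$ for the source of $e$. Suppose
$\cD=\bigoplus_{\nu\in\sV}\cD_\nu$ and that $\alpha_e$ maps $\cC_e$
unitally into $\cD_{\src(e)}$. Fix a spanning tree. The \emph{fundamental
algebra} $\fA$ is generated by the $\cD_\nu$, with a common unit, and by
unitaries $x_e=x_{\bar e}^*$, subject to
$x_e\alpha_e(c)=\alpha_{\bar e}(c)x_e$ and to $x_e=1$ for edges of the
tree. A segment gives an amalgamated free product, and a loop gives an HNN
extension. A graph of groups gives the group algebra of its fundamental
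group \cite{Se}. In all cases $\fP$ is a full matrix algebra over $\fA$;
see Lemma~\ref{l:matrix}.

\subsection{Length and connected modules}\label{ss:length}
Let $\fP_n$ be the span of the words
\[
 a_mu_{e_m}\cdots a_1u_{e_1}a_0,\qquad 0\le m\le n,\quad a_i\in\cD,\quad
 e_i\in\sE .
\]
Its elements are said to have \emph{length} at most $n$. A left
$\cD$-submodule $W\subseteq\fP$ is \emph{connected} if it is obtained from
$\cD p$, for some projection $p\in\cD$, by finitely many steps of the form
\begin{equation}\label{e:step}
 W\ \longmapsto\ W+\cD u_ew,\qquad e\in\sE,\quad w\in W.
\end{equation}
This imitates the sets connected to $1$ in the truncated moment problem
\cite{LM}. We write $W^*W$ for $\spn\{v^*w:v,w\in W\}$.

\subsection{The main result}\label{ss:main}
An element $A\in B(\cH)\otimes\fP$ is \emph{positive} if $A=A^*$ and
$(\id\otimes\pi)(A)\succeq0$ for every representation $\pi$. The word has
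the same meaning for $\fA$ and for group algebras.

\begin{theorem}\label{t:main}
Let $\cH$ be a Hilbert space, let $W\subseteq\fP$ be a connected module,
and let $A\in B(\cH)\otimes W^*W$ be positive. Then there are
$w_1,\dots,w_N\in W$ and a matrix $Q\in M_N(B(\cH)\otimes\cD)$, positive in
$M_N(B(\cH)\otimes_{\min}\oD)$, such that
\begin{equation}\label{e:gram}
 A=\sum_{i,j=1}^N w_i^*\,Q_{ij}\,w_j .
\end{equation}
If $\cD$ is a $C^*$-algebra and at least one of $\cD$ and $\cH$ is
finite-dimensional, then
\[
 A=B^*B\qquad\text{for some }B\in B(\cH,\cH^{\oplus N})\otimes W.
\]
In particular, if $p\in\cD$ is a projection and
$A\in B(\cH)\otimes p\fP_{2d}\,p$ is positive, then these conclusions hold
with some $W\subseteq\fP_d\,p$.
\end{theorem}

The finiteness assumptions are needed. For every infinite-dimensional
$C^*$-algebra $\cD$, the factorization $A=B^*B$ fails when $\cH=\ell^2$
(Example~\ref{ex:vertex}). With an infinite-dimensional edge algebra it
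can fail for $\cH=\C^2$ (Example~\ref{ex:edge}).

The algebra $\fP$ need not have finite-dimensional representations. For
instance, take $\cD=M_n$ with $n\ge2$ and a single pair of edges with
$\cC_e=\C$, $p_e=1$ and $p_{\bar e}=E_{11}$. Then $\fP$ is the polynomial
Cuntz algebra on the isometries $E_{i1}u_e$, and Theorem~\ref{t:main}
applies to it. When a suitable finite-dimensional representation does
exist, the hypothesis can be weakened.

\begin{proposition}\label{p:fd}
Suppose $\cD$ is finite-dimensional and $\fP$ has a finite-dimensional
representation $\rho$ that is faithful on $\cD$. Then in
Theorem~\ref{t:main} it is enough to test $A=A^*$ on finite-dimensional
representations. If $\dim\cH=k<\infty$, it is enough to test those whose
restriction to $\cD$ is the sum of $k\dim W$ copies of $\rho|_\cD$.
\end{proposition}

For the free product \eqref{e:free}, let $x_1,\dots,x_r$ be free generators
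of $F_r$. Let $\fA_d$ be the span of the products of at most $d$ elements
of $\{x_1^{\pm1},\dots,x_r^{\pm1}\}\cup\cA_1\cup\dots\cup\cA_s$. For
finite-dimensional factors this is the extent filtration of
\cite{JKM,JKLM}.

\begin{corollary}\label{c:free}
Let $\cA_1,\dots,\cA_s$ be arbitrary unital $C^*$-algebras, let $\fA$ be
the algebraic free product \eqref{e:free}, and let $d\ge1$.
\begin{enumerate}[(i)]
\item Every positive $A\in M_k(\fA_{2d})$ equals $B^*B$ for a rectangular
matrix $B$ over $\fA_d$.
\item Suppose every $\cA_j$ is finite-dimensional. If
$A=A^*\in B(\cH)\otimes\fA_{2d}$ is positive on finite-dimensional
representations, then $A=B^*B$ with $B\in B(\cH,\cE)\otimes\fA_d$ and
$\cE=\cH^{\oplus\dim\fA_d}$. If $\dim\cH=k<\infty$, it is enough to test
representations of dimension at most
\[
 (1+r+s)\cdot\lcm\{\dim\cA_1,\dots,\dim\cA_s\}\cdot k\dim\fA_d .
\]
\item If some $\cA_j$ is infinite-dimensional, then some positive element
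of $B(\ell^2)\otimes\cA_j$ is not of the form $B^*B$ with
$B\in B(\ell^2,\cE)\otimes\fA$, for any $\cE$.
\end{enumerate}
\end{corollary}

The first assertion of (ii) is \cite[Theorem~1.1]{JKLM}. The testing
dimension given in \cite[Remark~1.3]{JKLM} is exponential in $k\dim\fA_d$,
whereas the one above is linear.

Say that a group $G$ has the \emph{matrix Fej\'er--Riesz property} if every
positive matrix over $\C[G]$ equals $B^*B$ for a rectangular matrix $B$
over $\C[G]$.

\begin{corollary}\label{c:groups}
Let $G$ be the fundamental group of a finite graph of groups with finite
edge groups. Then $G$ has the matrix Fej\'er--Riesz property if and only
if every vertex group has it. If the vertex groups are finite, then every
$A=A^*\in B(\cH)\otimes\C[G]$ that is positive on finite-dimensional
representations is a hermitian square.
\end{corollary}

In view of \cite[Theorem~1.1]{DKMV}, this gives exact factorization of
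positive matrices over groups such as $\Z^2*\Z$ and $\Z^2*\Z^2$.

\subsection{Factorization on arbitrary groups}\label{ss:groups}
Let $G$ be a discrete group, and write $\C[S]$ for the span of
$S\subseteq G$. A set $\Sigma\subseteq G$ is \emph{symmetric} if
$1\in\Sigma=\Sigma^{-1}$. In the \emph{Cayley graph} $\Gamma(G,\Sigma)$,
distinct $x,y\in G$ are adjacent when $x^{-1}y\in\Sigma$. Its
\emph{cliques} are the finite sets $S$ with $S^{-1}S\subseteq\Sigma$. A
graph is \emph{chordal} if it has no induced cycle of length at least four.
A function $\phi:\Sigma\to B(\cH)$ is \emph{positive definite} if
$[\phi(g^{-1}h)]_{g,h\in S}\succeq0$ for every clique $S$.

\begin{theorem}\label{t:chordal}
For a finite symmetric subset $\Sigma$ of an arbitrary group $G$, the
following are equivalent.
\begin{enumerate}[(a)]
\item The graph $\Gamma(G,\Sigma)$ is chordal.
\item For every $\cH$, every positive $A\in B(\cH)\otimes\C[\Sigma]$ is a
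finite sum of squares $B^*B$ in which each $B$ is supported in a clique.
\item For every $\cH$, every positive definite function $\Sigma\to B(\cH)$
extends to a positive definite function on $G$.
\end{enumerate}
Moreover, let $\Sigma$ be any symmetric set, finite or not. If
$\Gamma(G,\Sigma)$ has an induced cycle of length $n\ge4$, then {\rm(b)}
and {\rm(c)} both fail for $\cH=\C^n$.
\end{theorem}

Bakonyi and Timotin proved (a)$\Rightarrow$(c) for amenable groups, and
conjectured that (c) fails whenever the graph is not chordal
\cite[Theorem~2.1 and Conjecture~2.4]{BT11}. The last assertion of
Theorem~\ref{t:chordal} proves their conjecture. The duality between
(b) and (c) goes back to Rudin and is studied systematically in
\cite{KLTS}, where it is asked which finite sets behave like an interval
of $\Z$. The answer is as follows.

\begin{corollary}\label{c:sets}
For a finite nonempty set $S\subseteq G$, the following are equivalent.
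\begin{enumerate}[(a)]
\item For every $\cH$, every positive $A\in B(\cH)\otimes\C[S^{-1}S]$
equals $B^*B$ for some $B\in B(\cH,\cE)\otimes\C[S]$.
\item The graph $\Gamma(G,S^{-1}S)$ is chordal, and each of its cliques
lies in a left translate of $S$.
\end{enumerate}
\end{corollary}

Our last theorem is a dichotomy. A group either has an almost sharp
operator-valued theorem in every word metric, or has none at all.

\begin{theorem}\label{t:dichotomy}
Let $G$ be generated by a finite symmetric set $\Sigma$, and measure
degrees by the associated word length.
\begin{enumerate}[(i)]
\item If $G$ is virtually free, there is a constant $c=c(G,\Sigma)$ with
the following property. For all $d$ and $\cH$, every
$A=A^*\in B(\cH)\otimes\C[G]$ of degree at most $2d$ that is positive on
finite-dimensional representations equals $B^*B$ for some $B$ of degree at
most $d+c$.
\item If $G$ is not virtually free, there is an
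$A\in B(\ell^2)\otimes\C[\Sigma]$, with compact coefficients and positive
in $B(\ell^2)\otimes_{\max}C^*(G)$, that is not of the form $B^*B$ with
$B\in B(\ell^2,\cE)\otimes\C[G]$, for any $\cE$.
\end{enumerate}
\end{theorem}

A direct product of two infinite finitely generated groups is never
virtually free. Hence strict positivity cannot be dropped from the tensor
product theorem \cite[Theorem~1.4]{JKLM} when $\fA$ is the algebra of an
infinite group and the additional group is infinite and finitely generated.

\begin{remark}
Two neighboring questions are not settled here. The proof of
Theorem~\ref{t:dichotomy}(ii) uses matrices of unbounded size, and we do
not know whether degree bounds for scalar coefficients alone force $G$ to
be virtually free. We also do not know whether (a) implies (c) in
Theorem~\ref{t:chordal} when $\Sigma$ is infinite and $G$ is not amenable.
\end{remark}

\subsection{Comparison with earlier approaches}
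The outline of our realization step is that of \cite[Theorem~3.1]{JKLM}:
perform a truncated GNS construction, then extend the partially defined
left multiplications after enlarging the space. The factorization step of
\cite{JKLM} places truncated kernels in a matrix algebra. It uses both the
finite dimension of $\fA_d$ and the free-product trace, and neither is
available here. Instead we work with Gram matrices over $\cD$. The new
point is Theorem~\ref{t:frames}(i): the relations needed among such
matrices span a finite-dimensional space with no nonzero positive element.
The construction is modeled on Stallings' folded graphs \cite{St}.
Kavruk showed that quotients by such spaces need no closure
\cite[Proposition~2.4]{Ka}, and Lemma~\ref{l:null} is an operator-valued
form of his result.

For groups, \cite{BT11} makes a matrix completion invariant by averaging,
which requires amenability. We use the maximum-determinant completion of
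\cite{GJSW}, which is invariant because it is unique. Chordal completions
were applied to free groups in \cite{BT07}, and the link between chordal
Cayley graphs and virtual freeness is known \cite{An,DW}. Signed cycles are
the classical obstruction to matrix completion \cite{GJSW}. What we add is
Lemma~\ref{l:transfer}, which turns a non-invariant obstruction into an
invariant matrix-valued one. That the absence of degree bounds rules out
operator coefficients was noted for $\Z^2$ in \cite{DKMV}.

\subsection{Reader's guide}
Section~\ref{s:prelim} contains two algebraic facts and the separation
lemma. Section~\ref{s:kernels} constructs frames and realizes positive
truncated kernels. Theorem~\ref{t:main} and its consequences are proved in
Section~\ref{s:proofs}, which ends with the two limiting examples.
Section~\ref{s:groups} proves the results of
Subsection~\ref{ss:groups}. It uses the earlier sections only through
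Lemma~\ref{l:null} and Corollary~\ref{c:groups}.

\section{Preliminaries}\label{s:prelim}

\begin{lemma}\label{l:matrix}
In the setting of Subsection~\ref{ss:graphs}, the formulas
\[
 \theta(a)=E_{\nu\nu}\otimes a\quad(a\in\cD_\nu),\qquad
 \theta(u_e)=E_{\src(\bar e),\src(e)}\otimes x_e
\]
define a $*$-isomorphism $\theta:\fP\to M_{\sV}(\fA)$.
\end{lemma}

\begin{proof}
The images satisfy \eqref{e:relations}, so $\theta$ is well defined. Fix
$o\in\sV$ and let $1_\nu$ be the unit of $\cD_\nu$. Let $t_\nu$ be the
product, from right to left, of the $u_e$ along the tree path from $o$ to
$\nu$, with $t_o=1_o$. Then $t_\nu^*t_\nu=1_o$ and $t_\nu t_\nu^*=1_\nu$.
The elements
\[
 \iota(a)=t_\nu^*at_\nu\quad(a\in\cD_\nu),\qquad
 \iota(x_e)=t_{\src(\bar e)}^*u_et_{\src(e)}
\]
satisfy the relations of $\fA$ in $1_o\fP1_o$. The map
$E_{\mu\nu}\otimes a\mapsto t_\mu\iota(a)t_\nu^*$ is a $*$-homomorphism,
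and it is inverse to $\theta$ on generators.
\end{proof}

Thus representations of $\fP$ are the amplifications of representations of
$\fA$. We identify $\fA$ with the corner $1_o\fP1_o$, which preserves
positivity.

\begin{lemma}\label{l:words}
Every finite subset of $p\fP_{2d}\,p$ lies in $W^*W$ for some connected
module $W\subseteq\fP_d\,p$. If $\cD$ is finite-dimensional, then
$\fP_d\,p$ is itself connected.
\end{lemma}

\begin{proof}
Start from $\cD p$. Given a word $a_mu_{e_m}\cdots u_{e_1}a_0p$ with
$m\le d$, adjoin its right subwords one after another by \eqref{e:step}.
This never leaves $\fP_d\,p$. So every finite subset of $\fP_d\,p$ lies in
a connected module inside $\fP_d\,p$, which gives the second assertion.
For the first, split each word of length at most $2d$ as $v^*w$ with words
$v,w$ of length at most $d$.
\end{proof}

\begin{lemma}\label{l:null}
Let $\cB$ be a unital $C^*$-algebra, and let $\cN\subseteq\cB$ be a
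finite-dimensional self-adjoint subspace with no nonzero positive element.
Let $Q^0\in B(\cH)\otimes\cB$ be self-adjoint. Suppose that
$(\id\otimes\Psi)(Q^0)\succeq0$ for every finite $k\le\dim\cH$ and every
completely positive map $\Psi:\cB\to M_k$ that vanishes on $\cN$. Then
there is $Z\in B(\cH)\otimes\cN$ with $Q^0+Z\succeq0$ in
$B(\cH)\otimes_{\min}\cB$.
\end{lemma}

\begin{proof}
Fix $0<\varepsilon\le1$ and a subspace $\cF\subseteq\cH$ with a finite
orthonormal basis $h_1,\dots,h_k$. Let $Q_\cF\in M_k(\cB)$ be the
compression of $Q^0$. We claim that $Q_\cF+\varepsilon+Z\succeq0$ for some
self-adjoint $Z\in M_k(\cN)$.

Suppose not. Then the real affine space
$Q_\cF+\varepsilon+M_k(\cN)_{\rm sa}$ misses the open cone of positive
invertible elements. By the Hahn--Banach theorem there is a nonzero
positive functional $f$ on $M_k(\cB)$ that vanishes on $M_k(\cN)$ and
satisfies $f(Q_\cF)\le-\varepsilon f(1)<0$. The map
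$\Psi(a)=[f(E_{ij}\otimes a)]_{i,j}$ is completely positive
\cite[Theorem~6.1]{Pa} and vanishes on $\cN$. With
$\zeta=\sum_ih_i\otimes\delta_i\in\cH\otimes\C^k$, where $(\delta_i)$ is
the standard basis, we get
\[
 f(Q_\cF)=\langle(\id\otimes\Psi)(Q^0)\zeta,\zeta\rangle\ge0 .
\]
This contradiction proves the claim.

The unit sphere of $\cN_{\rm sa}$ is compact and contains no positive
element. So there is a constant $C$ such that $\|z\|\le Ct$ whenever
$z\in\cN_{\rm sa}$, $t\ge0$ and $z\succeq-t$. Write
$Z=\sum_lZ_l\otimes n_l$, where $(n_l)$ is a fixed self-adjoint basis of
$\cN$. The $Z_l$ are self-adjoint, and each unit vector $h\in\cF$ gives
\[
 \sum_l\langle Z_lh,h\rangle\,n_l\succeq-(\|Q^0\|+1).
\]
Hence the norms $\|Z_l\|$ are bounded independently of $\cF$ and
$\varepsilon$. Extend the $Z_l$ by zero to $\cH$, and take a joint cluster
point in the weak operator topology as $\cF$ increases and
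$\varepsilon\to0$. For the resulting $Z$, every finite-dimensional
compression of $Q^0+Z$ is positive. Therefore $Q^0+Z\succeq0$.
\end{proof}

\section{Positive truncated kernels and representations}\label{s:kernels}

Let $q_1,\dots,q_N$ be projections in $\cD$, and let
\[
 V=\cD q_1\oplus\cdots\oplus\cD q_N
\]
be the left $\cD$-module of row vectors. Write $\epsilon_i$ for the row
with $q_i$ in position $i$ and zeros elsewhere. Let $\bw$ be a column with
entries $w_i=q_iw_i\in\fP$. Thus for $b,c\in V$ we have $b\bw\in\fP$ and
$b^*c\in M_N(\cD)$.

Suppose that for each edge $e$ we are given a finite-dimensional subspace
$V_e\subseteq p_eV$, invariant under $\alpha_e(\cC_e)$, and a linear
bijection $L_e:V_e\to V_{\bar e}$. Put
\[
 \Delta_e(b,c)=(L_eb)^*(L_ec)-b^*c,\qquad
 \cN=\spn\{\Delta_e(b,c):e\in\sE,\ b,c\in V_e\}.
\]
Then $\cN$ is a finite-dimensional self-adjoint subspace of $M_N(\cD)$.
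We call these data a \emph{frame} if the following hold.
\begin{enumerate}[(F1)]
\item $L_{\bar e}=L_e^{-1}$, and
$L_e(\alpha_e(a)b)=\alpha_{\bar e}(a)L_eb$ for $a\in\cC_e$ and $b\in V_e$.
\item $(L_eb)\bw=u_e\,b\bw$ for $b\in V_e$.
\item $w_1=q_1$. For each $i>1$ there are an edge $e$ and a row
$y\in V_e$, supported in the first $i-1$ coordinates, with
$L_ey=\epsilon_i$.
\item $\cN$ contains no nonzero positive element of $M_N(\oD)$.
\end{enumerate}
From (F2) and $u_e^*u_e=p_e$ we get
\begin{equation}\label{e:Nvanishes}
 \bw^*X\bw=0,\qquad X\in\cN.
\end{equation}
A \emph{positive truncated kernel} on the frame is a completely positive
map $\Psi:M_N(\oD)\to M_k$ that vanishes on $\cN$.

\begin{theorem}\label{t:frames}
Let $W\subseteq\fP$ be a connected module.
\begin{enumerate}[(i)]
\item There is a frame with $V\bw=W$.
\item For every positive truncated kernel $\Psi$ on such a frame, there
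are a representation $\pi$ of $\fP$ on a Hilbert space $\cK$ and a linear
map $J:\C^k\to\cK$ such that
\begin{equation}\label{e:realize}
 \Psi(c^*b)=J^*\pi(\bw^*c^*b\,\bw)J,\qquad b,c\in V.
\end{equation}
\item If $\cD$ and $\rho$ are as in Proposition~\ref{p:fd} and
$n\ge k\dim W$, then $\pi$ can be chosen with
$\pi|_\cD\cong(\rho|_\cD)^{\oplus n}$.
\end{enumerate}
\end{theorem}

We need two lemmas. The first enlarges a frame by one irreducible module
over an edge algebra.

\begin{lemma}\label{l:grow}
Suppose we are given a frame, an edge $e$, a minimal projection
$f\in\cC_e$ and a row $y=\alpha_e(f)y\in V$. Then there is a frame
$(V',\bw')$ with
\[
 V'\bw'=V\bw+\cD u_e\,y\bw .
\]
\end{lemma}

\begin{proof}
If $y\in V_e$, then $u_ey\bw\in V\bw$ by (F2), and the given frame works.
Assume $y\notin V_e$. The module $Y=\alpha_e(\cC_e)y$ is a nonzero quotient
of the simple module $\cC_ef$. So it is isomorphic to $\cC_ef$, and
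$Y\cap V_e=0$. Put
\[
 q_{N+1}=\alpha_{\bar e}(f),\qquad w_{N+1}=u_ey\bw,\qquad
 V'=V\oplus\cD q_{N+1},\qquad\epsilon=\epsilon_{N+1},
\]
and note that $q_{N+1}w_{N+1}=w_{N+1}$. Pad the old rows and matrices with
zeros, and set
\[
 V_e'=V_e\oplus Y,\qquad
 V_{\bar e}'=V_{\bar e}\oplus\alpha_{\bar e}(\cC_e)\epsilon,\qquad
 L_e(\alpha_e(a)y)=\alpha_{\bar e}(a)\epsilon\quad(a\in\cC_e).
\]
Both new summands are copies of $\cC_ef$, so this extends $L_e$ to a
bijection $V'_e\to V'_{\bar e}$. Let $L_{\bar e}$ be its inverse, and leave
the other edges unchanged. Then (F1) and (F3) hold. Condition (F2) holds
for $e$ by \eqref{e:relations}, and follows for $\bar e$ on multiplying by
$u_e^*$. Also $V'\bw'$ is as stated.

It remains to check (F4) for the new space $\cN'$. Abbreviate $L=L_e$ and
$\Delta=\Delta_e$. Since $\Delta_{\bar e}(Lb,Lc)=-\Delta(b,c)$, the edge
$\bar e$ contributes nothing further to $\cN'$. By (F1),
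\[
 \Delta(b,\alpha_e(a)c)=\Delta(\alpha_e(a^*)b,c),\qquad a\in\cC_e .
\]
Because $f\cC_ef=\C f$, every self-adjoint $X\in\cN'$ therefore has the
form
\[
 X=X_0+\Delta(b,y)+\Delta(y,b)+t\Delta(y,y),
\]
with $X_0\in\cN_{\rm sa}$, $b\in\alpha_e(f)V_e$ and $t\in\R$. Here
$q_{N+1}Lb=Lb$. So the last row of $X$ is $Lb+t\epsilon$, and the last
diagonal entry is $tq_{N+1}$.

Suppose $X\succeq0$, so that $t\ge0$. If $t=0$, the whole last row
vanishes. Then $b=0$, and $X=X_0=0$ by (F4) for the old frame.

Suppose $t>0$, and put $z=b+ty\in V$. Then
\[
 X=X_1+t^{-1}\Delta(z,z),\qquad X_1=X_0-t^{-1}\Delta(b,b)\in\cN .
\]
Let $T$ be the $(N+1)\times N$ matrix whose first $N$ rows form the
identity and whose last row is $-t^{-1}Lb$. Then $zT=z$ and
$(Lz)T=(Lb+t\epsilon)T=0$. Consequently
\[
 0\preceq T^*XT=X_1-t^{-1}z^*z .
\]
Thus $X_1\succeq0$, so $X_1=0$, and then $z=0$. This gives
$y=-t^{-1}b\in V_e$, contrary to assumption.
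\end{proof}

The second lemma adapts the absorption argument of
\cite[Lemma~3.3]{JKLM}.

\begin{lemma}\label{l:extend}
Let $\pi_0$ be a unital $*$-representation of $\oD$ on a Hilbert space
$\cK_0$, possibly zero. For each $e$, let
$\cK_e\subseteq\pi_0(p_e)\cK_0$ be a closed subspace invariant under
$\pi_0\alpha_e(\cC_e)$. Let $T_e:\cK_e\to\cK_{\bar e}$ be unitaries with
$T_{\bar e}=T_e^*$ that intertwine $\pi_0\alpha_e$ and
$\pi_0\alpha_{\bar e}$. Then there is a representation $\pi$ of $\fP$ on a
space $\cK\supseteq\cK_0$, faithful on $\cD$, such that
\[
 \pi(a)|_{\cK_0}=\pi_0(a)\quad(a\in\cD),\qquad \pi(u_e)|_{\cK_e}=T_e .
\]
If $\cD$ and $\rho$ are as in Proposition~\ref{p:fd}, $n\ge1$ and
$\dim\cK_0\le n$, then we can arrange that
$\pi|_\cD\cong(\rho|_\cD)^{\oplus n}$.
\end{lemma}

\begin{proof}
It is enough to find a faithful representation $\pi$ of $\oD$, containing
$\pi_0$, such that for every $e$ the $\cC_e$-modules
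\begin{equation}\label{e:complements}
 \pi(p_e)\cK\ominus\cK_e\qquad\text{and}\qquad
 \pi(p_{\bar e})\cK\ominus\cK_{\bar e}
\end{equation}
are unitarily equivalent. Indeed, choose one edge $e$ from each pair. Let
$\pi(u_e)$ be the direct sum of $T_e$, a unitary intertwiner between the
spaces \eqref{e:complements}, and zero on $\pi(1-p_e)\cK$. With
$\pi(u_{\bar e})=\pi(u_e)^*$, the relations \eqref{e:relations} hold.

In general, take a faithful representation $\pi_1$ of $\oD$ and an infinite
cardinal $\kappa$ at least as large as the dimensions of $\pi_0$ and
$\pi_1$. Let $\pi=\pi_0\oplus\pi_1^{\oplus\kappa}$. Since $\alpha_e$ and
$\alpha_{\bar e}$ are injective, each irreducible $\cC_e$-module occurs in
both spaces \eqref{e:complements} with multiplicity exactly $\kappa$.

For the last assertion, every irreducible representation of $\cD$ occurs
in $\rho$. So $\pi_0$ embeds in $\pi=(\rho|_\cD)^{\oplus n}$. The
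$\cC_e$-modules $\pi(p_e)\cK$ and $\pi(p_{\bar e})\cK$ are equivalent
through $\rho(u_e)^{\oplus n}$. Subtracting the multiplicities of
$\cK_e\cong\cK_{\bar e}$ shows that the modules \eqref{e:complements} are
equivalent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:frames}]
(i) For $W=\cD p$, take $N=1$, $q_1=w_1=p$ and all $V_e=0$. Now suppose
$W=V\bw$ for some frame, and consider a step \eqref{e:step} with $w=b\bw$.
Write the unit of $\cC_e$ as a sum of minimal projections $f_l$. Since
$u_e\alpha_e(f_l)=\alpha_{\bar e}(f_l)u_e$, we have
\[
 \cD u_ew=\sum_l\cD u_e\alpha_e(f_l)b\bw .
\]
Apply Lemma~\ref{l:grow} successively to the rows $\alpha_e(f_l)b$.

(ii) Define a sesquilinear form on $V\otimes\C^k$ by
\[
 \langle b\otimes\xi,c\otimes\eta\rangle
 =\langle\Psi(c^*b)\xi,\eta\rangle .
\]
For $b_1,\dots,b_m\in V$ and $a\in\cD$, the block matrices $[b_i^*b_j]$ and
$[b_i^*(\|a\|^2-a^*a)b_j]$ are positive. Since $\Psi$ is completely
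positive, the form is positive semidefinite and left multiplication by $a$
has norm at most $\|a\|$. Let $\cK_0$ be the associated Hilbert space, with
classes $[b\otimes\xi]$. Left multiplication gives a unital
$*$-representation $\pi_0$ of $\oD$ on $\cK_0$.

Let $\cK_e$ be the image of $V_e\otimes\C^k$. Since $\Psi$ vanishes on
$\cN$, the rule $T_e[b\otimes\xi]=[L_eb\otimes\xi]$ defines a unitary
$\cK_e\to\cK_{\bar e}$. By (F1), Lemma~\ref{l:extend} applies. Let $\pi$ be
the resulting representation and put $J\xi=[\epsilon_1\otimes\xi]$. We
claim that
\begin{equation}\label{e:vectors}
 \pi(b\bw)J\xi=[b\otimes\xi],\qquad b\in V,\quad\xi\in\C^k .
\end{equation}
The rows $b$ for which this holds form a left $\cD$-module. It contains
$\epsilon_1$ because $w_1=q_1$. Suppose it contains
$\epsilon_1,\dots,\epsilon_{i-1}$, and write $\epsilon_i=L_ey$ as in (F3).
Then (F2) gives
\[
 \pi(\epsilon_i\bw)J\xi=\pi(u_e)\pi(y\bw)J\xi=T_e[y\otimes\xi]
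 =[\epsilon_i\otimes\xi].
\]
This proves \eqref{e:vectors}. Taking inner products yields
\eqref{e:realize}.

(iii) By \eqref{e:vectors}, $\cK_0$ is spanned by $\pi(W)J\C^k$. Hence
$\dim\cK_0\le k\dim W\le n$. Repeat the last part of the proof of (ii),
using the final assertion of Lemma~\ref{l:extend}.
\end{proof}

\section{Proofs of the main results}\label{s:proofs}

\subsection{Proof of Theorem~\ref{t:main} and Proposition~\ref{p:fd}}
Choose a frame with $V\bw=W$. Since $A\in B(\cH)\otimes W^*W$, there is
\[
 Q^0\in B(\cH)\otimes\spn\{c^*b:b,c\in V\}\qquad\text{with}\qquad
 A=\bw^*Q^0\bw .
\]
As $A=A^*$, we may replace $Q^0$ by its real part. Let $\Psi$ be a positive
truncated kernel, and take $\pi$ and $J$ from Theorem~\ref{t:frames}(ii).
Then
\[
 (\id\otimes\Psi)(Q^0)=(I\otimes J)^*(\id\otimes\pi)(A)(I\otimes J)\succeq0 .
\]
By (F4), Lemma~\ref{l:null} applies with $\cB=M_N(\oD)$. It gives
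$Z\in B(\cH)\otimes\cN$ such that $Q=Q^0+Z$ is positive. The entries of $Q$
lie in $B(\cH)\otimes\cD$, and $\bw^*Q\bw=A$ by \eqref{e:Nvanishes}. This is
\eqref{e:gram}.

If $\cD$ is a $C^*$-algebra and $\cD$ or $\cH$ is finite-dimensional, then
the algebraic tensor product $B(\cH)\otimes\cD$ is a $C^*$-algebra. So
$Q^{1/2}$ has entries in it, and $B=Q^{1/2}\bw$ is the required factor. The
assertion about length follows from Lemma~\ref{l:words}.

Positivity of $A$ was used only for the representations supplied by
Theorem~\ref{t:frames}, and only for kernels of size at most $\dim\cH$.
Thus Proposition~\ref{p:fd} follows from Theorem~\ref{t:frames}(iii).
\qed

\subsection{Proof of Corollary~\ref{c:free}}
Form a graph with a central vertex $o$ carrying $\C$. Join $o$ by one edge
to each of $s$ vertices carrying $\cA_1,\dots,\cA_s$. Join it by two edges
to each of $r$ further vertices carrying $\C$. Let all edge algebras be
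$\C$. The fundamental algebra is $\fA$.

Each $x_i^{\pm1}$ and each element of $\cA_j$ is represented by a path of
length two from $o$ to $o$. Hence $\fA_{2d}\subseteq1_o\fP_{4d}1_o$.
Conversely, a path of length at most $2d$ from $o$ makes at most $d$ visits
to outer vertices. Under $\theta$, each visit contributes an element of some
$\cA_j$ or a scalar multiple of $1$ or $x_i^{\pm1}$. So
$\theta(\fP_{2d}1_o)$ consists of columns with entries in $\fA_d$.

Now apply Theorem~\ref{t:main} with $p=1_o$, and apply $\theta$ to the
factor. This proves (i).

For (ii), let $m=\lcm\{\dim\cA_1,\dots,\dim\cA_s\}$, with $m=1$ if $s=0$.
Each vertex algebra acts faithfully on $\C^m$, by a multiple of its regular
representation. This gives a representation $\rho$ of $\fP$ on
$\bigoplus_{\sV}\C^m$ that is faithful on $\cD$. Apply
Proposition~\ref{p:fd} to $W=\fP_{2d}1_o$. The representations to be
tested correspond to representations of $\fA$ of dimension $mk\dim W$, and
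$\dim W\le(1+r+s)\dim\fA_d$. To obtain the stated $\cE$, expand $B$ in a
basis of $\fA_d$ with coefficients $B_i$. Then replace these coefficients
by the block columns of $[B_i^*B_j]^{1/2}$.

Part (iii) is Example~\ref{ex:vertex} below. \qed

\subsection{Proof of Corollary~\ref{c:groups}}
Let $G_\nu$ be the vertex groups. Take $\cD_\nu=\C[G_\nu]$ with the full
$C^*$-norm, and let the $\cC_e$ be the algebras of the edge groups. Then
$\fA=\C[G]$. Let $A$ be a positive matrix over $\C[G]$.
Theorem~\ref{t:main} gives $A=\bw^*Q\bw$, where $Q=\bigoplus_\nu Q_\nu$ and
each $Q_\nu$ is a positive matrix over $\C[G_\nu]$. If every $G_\nu$ has
the matrix Fej\'er--Riesz property, then $Q=R^*R$ for a matrix $R$ over
$\cD$. Applying $\theta$ to $R\bw$ factors $A$.

For the converse we show that the property passes from $G$ to any subgroup
$G_0$. A positive matrix $A$ over $\C[G_0]$ is positive over $\C[G]$, so
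$A=B^*B$. Write $B=\sum_ttB_t$, where $t$ runs over representatives of the
left cosets of $G_0$ and each $B_t$ is supported in $G_0$. Comparing the
parts supported in $G_0$ gives $A=\sum_tB_t^*B_t$.

Finally, suppose the $G_\nu$ are finite, and let $m$ be a common multiple
of their orders. Let each $G_\nu$ act on $\C^m$ by a multiple of its regular
representation. The two restrictions to each edge group are multiples of
the regular representation, and hence are equivalent. This gives a
representation $\rho$ as in Proposition~\ref{p:fd}. \qed

\subsection{Limitations of infinite-dimensional algebras}

\begin{example}\label{ex:vertex}
Let $\cA$ be an infinite-dimensional unital $C^*$-algebra. Suppose it is a
unital subalgebra of a $*$-algebra $\mathfrak B$ that has a representation
faithful on $\cA$. By Lemma~\ref{l:extend} with $\cK_0=0$, this covers
$\cD\subseteq\fP$ and $\cA_j\subseteq\fA$. We construct a positive element
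of $B(\ell^2)\otimes\cA$ that is not a hermitian square over $\mathfrak B$.

The algebra $\cA$ contains a self-adjoint element $a$ with infinite
spectrum. Choose a strictly monotone sequence $t_n\to t_\infty$ in that
spectrum. Let $\Omega\subseteq\R^2$ be the convex hull of the origin and the
points $(n^{-1},n^{-2})$, $n\ge1$. These points lie on a parabola, so they
are exactly the extreme points of $\Omega$. Interpolating linearly, we find
a continuous map $(f,g):\R\to\Omega$ that sends $t_n$ to $(n^{-1},n^{-2})$
and $t_\infty$ to the origin.

Let $\Lambda$ be the cone of affine functions that are nonnegative on
$\Omega$, and let $(\lambda_n)$ be dense in its unit sphere. Then
\[
 A=\bigoplus_n\lambda_n(f(a),g(a))\ \in\ B(\ell^2)\otimes\spn\{1,f(a),g(a)\}
\]
is positive. Suppose $A=B^*B$ with $B\in B(\ell^2,\cE)\otimes F$, where
$F\subseteq\mathfrak B$ is finite-dimensional. Let $\Lambda'$ be the cone
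of affine $\lambda$ such that $\lambda(f(a),g(a))$ is a sum of hermitian
squares of elements of $F$. Compressing to diagonal entries shows that
every $\lambda_n$ lies in $\Lambda'$. The faithful representation shows
that $\Lambda'\subseteq\Lambda$. Hence
\[
 \Omega=\{y\in\R^2:\lambda(y)\ge0\text{ for all }\lambda\in\Lambda'\}.
\]
The cone $\Lambda'$ is described by positive semidefinite Gram matrices of
fixed size. By the Tarski--Seidenberg theorem \cite{BCR}, the sets
$\Lambda'$ and $\Omega$ are semialgebraic, and so is the set of extreme
points of $\Omega$. But a semialgebraic set cannot be countably infinite.
\end{example}

\begin{example}\label{ex:edge}
Allow an infinite-dimensional edge algebra. Take one pair of edges with
$\cD=\cC_e=C[-1,1]$ and $\alpha_e=\alpha_{\bar e}=\id$. Then $\fP$ consists
of Laurent polynomials in $z$ with coefficients continuous in
$t\in[-1,1]$. Put $h_t=2-z$ for $t\ge0$ and $h_t=2z-1$ for $t<0$. The
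matrix
\[
 A=\begin{bmatrix}h_t^*\\ t\end{bmatrix}\begin{bmatrix}h_t& t\end{bmatrix}
  =\begin{bmatrix}5-2z-2z^{-1}& t\,h_t^*\\ t\,h_t&t^2\end{bmatrix}
\]
lies in $M_2(\fP)$ and is positive. Suppose $A=B^*B$, where $B$ has columns
$B_1,B_2$ over $\fP$.

On $|z|=1$ the vector $(t,-h_t)^{\mathsf T}$ lies in the kernel of $A$.
Hence $tB_1=h_tB_2$ as Laurent polynomials, for each $t$. So $B_1$ vanishes
at $z=2$ when $t>0$, and at $z=1/2$ when $t<0$. By continuity it vanishes
at both points when $t=0$. For $t=0$ the Laurent polynomial $B_1^*B_1$ then
has a double zero at $z=2$. This is impossible, because the zeros of
$5-2z-2z^{-1}$ are simple.
\end{example}

\section{Proofs for groups}\label{s:groups}

\subsection{Invariant obstructions}
Let $\Sigma\subseteq G$ be symmetric, let $U\subseteq G$ be finite, and let
$\sigma\in M_U$ be self-adjoint. Call a finite set $S\subseteq G$
\emph{$\sigma$-small} if, for every $z\in G$, the principal submatrix of
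$\sigma$ on $U\cap zS$ is positive semidefinite.

\begin{lemma}\label{l:transfer}
Suppose $X\in M_U$ is positive semidefinite, $X_{xy}=0$ whenever
$x^{-1}y\notin\Sigma$, and $\sum_{x,y}X_{xy}\sigma_{xy}<0$. Define
\[
 A=\sum_{x,y\in U}X_{xy}E_{xy}\otimes x^{-1}y\in M_U\otimes\C[\Sigma],
 \qquad
 \phi(g)=\sum_{\substack{x,y\in U\\ x^{-1}y=g}}\sigma_{xy}E_{xy}
 \quad(g\in G).
\]
Then the following hold.
\begin{enumerate}[(i)]
\item $[\phi(g^{-1}h)]_{g,h\in S}\succeq0$ for every $\sigma$-small set $S$.
\item $A$ is a hermitian square in $M_U\otimes\C[G]$, but it is not a sum
of squares $B^*B$ in which each $B$ has $\sigma$-small support.
\item No positive definite function on $G$ agrees with $\phi$ on $\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
The entry of the matrix in (i) at position $((g,x),(h,y))$ is
$\sigma_{xy}$ if $xg^{-1}=yh^{-1}$, and is zero otherwise. Group the
indices $(g,x)$ by the value $z=xg^{-1}$. The matrix becomes the direct sum
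of the submatrices of $\sigma$ on the sets $U\cap zS$. This proves (i).

With $D=\sum_xE_{xx}\otimes x$ we have $A=D^*(X\otimes1)D$, so $A$ is a
hermitian square. Extend $\phi$ linearly and put
$\zeta=\sum_x\delta_x\otimes\delta_x$. Then
\begin{equation}\label{e:negative}
 \langle(\id\otimes\phi)(A)\zeta,\zeta\rangle
 =\sum_{x,y}X_{xy}\,\phi(x^{-1}y)_{xy}=\sum_{x,y}X_{xy}\sigma_{xy}<0 .
\end{equation}
If $B=\sum_{g\in S}B_g\otimes g$ with $S$ $\sigma$-small, then (i) gives
\[
 (\id\otimes\phi)(B^*B)=\sum_{g,h\in S}B_g^*B_h\otimes\phi(g^{-1}h)\succeq0 .
\]
Together with \eqref{e:negative}, this proves (ii). A positive definite
function $\psi$ on $G$ is positive on all hermitian squares, by the same
computation. If $\psi=\phi$ on $\Sigma$, then
$(\id\otimes\phi)(A)=(\id\otimes\psi)(A)\succeq0$, contrary to
\eqref{e:negative}.
\end{proof}

\begin{lemma}\label{l:walk}
Let $x_0,x_1,\dots,x_n=x_0$ be a closed walk in $\Gamma(G,\Sigma)$ with
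vertex set $U$. Let $\sigma\in M_U$ be symmetric, with entries $\pm1$ and
diagonal entries $1$. If $\prod_{l=1}^n\sigma_{x_{l-1}x_l}=-1$, then there
is a matrix $X$ satisfying the hypotheses of Lemma~\ref{l:transfer}.
\end{lemma}

\begin{proof}
Put $\xi_l=\delta_{x_l}-\sigma_{x_{l-1}x_l}\delta_{x_{l-1}}$ and
$Y=\sum_l\xi_l\xi_l^*$. A vector $\eta\in\ker Y$ satisfies
$\eta(x_l)=\sigma_{x_{l-1}x_l}\eta(x_{l-1})$ for all $l$. Going around the
walk gives $\eta(x_0)=-\eta(x_0)$, so $\eta=0$. Thus
$X=Y-\lambda I\succeq0$ for some $\lambda>0$. Each $\xi_l\xi_l^*$
contributes $2-2=0$ to $\sum Y_{xy}\sigma_{xy}$. Hence
$\sum X_{xy}\sigma_{xy}=-\lambda|U|<0$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:chordal}}
We begin with the last assertion, which also shows that each of (b) and
(c) implies (a). Let $U$ be an induced cycle of length $n\ge4$. Let
$\sigma_{xy}=\sigma_{yx}=-1$ for one edge $xy$ of the cycle, and let all
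other entries be $1$. Translates of cliques are cliques, and a clique
meets $U$ in at most two points. So every clique is $\sigma$-small. By
Lemmas~\ref{l:walk} and~\ref{l:transfer}, the element $A$ violates (b) and
the function $\phi|_\Sigma$ violates (c).

\smallskip
(a)$\Rightarrow$(c). We use the following theorem of Grone, Johnson, S\'a
and Wolkowicz \cite[Theorems~2 and~7]{GJSW}. Suppose a partial hermitian
matrix is specified on the diagonal and on the edges of a finite chordal
graph, and that its fully specified principal submatrices are positive
definite. Then it has exactly one positive definite completion whose
inverse vanishes at all unspecified positions. The same holds for
$k\times k$ block entries, since replacing each vertex by $k$ mutually
adjacent copies preserves chordality.

A positive definite function on a subgroup extends by zero, so we may
assume that $\Sigma$ generates $G$. First let $\cH=\C^k$, and suppose the
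matrices $[\phi(g^{-1}h)]$ on cliques are positive definite. For finite
$U\subseteq G$, let $K_U$ be the distinguished completion of the partial
matrix $[\phi(x^{-1}y)]_{x,y\in U}$. By uniqueness,
\begin{equation}\label{e:equivariant}
 K_{gU}(gx,gy)=K_U(x,y),\qquad g\in G,\quad x,y\in U.
\end{equation}

Let $O$ be the ball of radius $R\ge1$ about $1$ in $\Gamma(G,\Sigma)$. It
is finite because $\Sigma$ is finite. We claim that
\begin{equation}\label{e:stable}
 K_U|_{O\times O}=K_O\qquad\text{for every finite }U\supseteq O .
\end{equation}
Put $T=K_U^{-1}$ and $C=U\setminus O$. The inverse of the left side of
\eqref{e:stable} is the Schur complement $T_{OO}-T_{OC}T_{CC}^{-1}T_{CO}$.
The matrix $T_{CC}$ is block diagonal with respect to the components of the
graph induced on $C$. Suppose the Schur complement has a nonzero entry at
distinct nonadjacent vertices $x,y\in O$. Then $x$ and $y$ both have
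neighbors in one component $C'$, and so both are at distance exactly $R$
from $1$.

Join $x$ to $y$ by a shortest path with interior in $C'$, and by a shortest
path with interior in the ball of radius $R-1$. No edge joins that ball to
$C'$. The two paths therefore form an induced cycle of length at least
four, which contradicts (a). So the Schur complement vanishes at all
unspecified positions, and uniqueness gives \eqref{e:stable}.

By \eqref{e:stable}, $K_U(x,y)$ has a constant value $K(x,y)$ for all
sufficiently large finite $U$. The kernel $K$ is positive, and it is left
invariant by \eqref{e:equivariant}. Hence $g\mapsto K(1,g)$ is a positive
definite extension of $\phi$.

For general $\cH$ and $\phi$, compress $\phi$ to a finite-dimensional
subspace and add $\varepsilon I$ to its value at $1$, where
$0<\varepsilon\le1$. The case just treated gives an extension, which is
bounded in norm by $\|\phi(1)\|+1$. Take a pointwise cluster point in the
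weak operator topology as the subspace increases and $\varepsilon\to0$.

\smallskip
(c)$\Rightarrow$(b). Let $\cB=\bigoplus_SM_S$, where $S$ runs over the
finitely many cliques that contain $1$. Define a $*$-preserving linear
surjection $\gamma:\cB\to\C[\Sigma]$ on matrix units by
$\gamma(E^S_{gh})=g^{-1}h$. The coefficient of $1$ in $\gamma(X)$ is the
trace of $X$. So $\cN=\ker\gamma$ has no nonzero positive element. Choose a
self-adjoint $Q^0\in B(\cH)\otimes\cB$ with $(\id\otimes\gamma)(Q^0)=A$.

A completely positive map $\Psi:\cB\to M_k$ that vanishes on $\cN$ has the
form $\phi\circ\gamma$, and
\[
 [\phi(g^{-1}h)]_{g,h\in S}=[\Psi(E^S_{gh})]_{g,h\in S}\succeq0 .
\]
Every nonempty clique is a translate of one containing $1$, so $\phi$ is
positive definite on $\Sigma$. By (c) and Naimark's dilation theorem,
$\phi=J^*\pi(\cdot)J$ on $\Sigma$ for a unitary representation $\pi$ of
$G$. Hence
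\[
 (\id\otimes\Psi)(Q^0)=(I\otimes J)^*(\id\otimes\pi)(A)(I\otimes J)\succeq0 .
\]
Lemma~\ref{l:null} gives a positive $Q=\bigoplus_SQ^S$ with
$(\id\otimes\gamma)(Q)=A$. Factor $Q^S=[B_{S,g}^*B_{S,h}]_{g,h\in S}$ and
put $B_S=\sum_{g\in S}B_{S,g}\otimes g$. Then $A=\sum_SB_S^*B_S$. \qed

\subsection{Proof of Corollary~\ref{c:sets}}
Assume (b). Theorem~\ref{t:chordal} writes $A$ as a sum of squares
$B_i^*B_i$, with $B_i$ supported in some translate $z_iS$. The elements
$z_i^{-1}B_i$ have the same squares and are supported in $S$. Stacking them
in a column gives (a).

Assume (a). Since $S$ is a clique, Theorem~\ref{t:chordal} shows that the
graph is chordal. Suppose a clique $U$ lies in no left translate of $S$.
Let $X\in M_U$ be the all-ones matrix and put $\sigma=(|U|-1)I-X$. Every
proper principal submatrix of $\sigma$ is positive semidefinite, so $S$ is
$\sigma$-small. Also $\sum X_{xy}\sigma_{xy}=-|U|$. Thus
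Lemma~\ref{l:transfer}(ii) contradicts (a). \qed

\subsection{Proof of Theorem~\ref{t:dichotomy}}
(i) By \cite{KPS}, $G$ is the fundamental group of a finite graph of finite
groups. Corollary~\ref{c:groups} shows that $A$ is a hermitian square, and
hence is positive on all representations. It remains to bound the degree.

The group acts on its Bass--Serre tree with finite vertex stabilizers
\cite{Se}. Fix a vertex $o$ and a finite subtree $Y$ containing $\Sigma o$.
Put
\[
 c=\max\{|g|:gY\cap Y\ne\emptyset\},\qquad
 Y_d=\bigcup_{|b|\le d}bY,\qquad
 \Sigma_d=\{g:gY_d\cap Y_d\ne\emptyset\}.
\]
The constant $c$ and the symmetric set $\Sigma_d$ are finite because the
stabilizers are finite. The set $Y_d$ is a subtree, since
$bso\in bY\cap bsY$ for $s\in\Sigma$. If $g=ab$ with $|a|,|b|\le d$, then
$ao=gb^{-1}o\in Y_d\cap gY_d$. So $\Sigma_d$ contains the support of $A$.

Now $\Gamma(G,\Sigma_d)$ is the intersection graph of the subtrees $gY_d$.
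Intersection graphs of subtrees of a tree are chordal, and finitely many
pairwise intersecting subtrees have a common vertex; see \cite{Ga}. By
Theorem~\ref{t:chordal}, $A=\sum_SB_S^*B_S$ with $B_S$ supported in a
clique $S$.

Given $S$, choose a vertex $\nu\in\bigcap_{g\in S}gY_d$ and an element
$h\in G$ with $\nu\in hY$. For $g\in S$ we have $\nu\in gbY$ for some $b$
with $|b|\le d$. Therefore $|h^{-1}gb|\le c$ and $|h^{-1}g|\le d+c$. So
$h^{-1}B_S$ has degree at most $d+c$, and it has the same square as $B_S$.
Stacking these elements gives $B$.

\smallskip
(ii) We use two results from geometric group theory. First, a geodesic
space is quasi-isometric to a simplicial tree if and only if there is a
constant $\delta$ such that any two points have a midpoint within $\delta$
of every path joining them \cite[Theorem~4.6]{Ma}. Second, a finitely
generated group whose Cayley graph is quasi-isometric to a tree is
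virtually free; see \cite{An}.

So the midpoint condition fails in $\Gamma(G,\Sigma)$ for every $\delta$.
Move the points involved to nearby vertices. For each integer $R\ge1$ we
obtain a geodesic
\[
 z_{-a},\dots,z_0,\dots,z_b
\]
and a walk $\omega$ from $z_b$ to $z_{-a}$ whose vertices are all at
distance greater than $2R$ from $z_0$. Together they form a closed walk.
Let $U$ be its vertex set. Define $\sigma\in M_U$ by
\[
 \sigma_{z_iz_j}=\sigma_{z_jz_i}=-1\qquad\text{if }i\le0<j\text{ and }j-i\le R,
\]
and let all other entries be $1$. The only edge of sign $-1$ is $z_0z_1$,
and the closed walk crosses it exactly once. So Lemma~\ref{l:walk} applies.

Let $T\subseteq U$ have diameter at most $R$. If $T$ contains no pair of
sign $-1$, then $\sigma$ is the all-ones matrix on $T$. Otherwise $T$ lies
within distance $2R$ of $z_0$. It then avoids $\omega$ and lies on the
geodesic. In that case $\sigma_{z_iz_j}=\varepsilon_i\varepsilon_j$ on $T$,
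where $\varepsilon_i=1$ for $i\le0$ and $\varepsilon_i=-1$ for $i>0$. In
both cases $\sigma$ is positive semidefinite on $T$. Hence every subset of
$G$ of diameter at most $R$ is $\sigma$-small.

Lemma~\ref{l:transfer} now gives a matrix $A_R$ over $\C[\Sigma]$ that is a
hermitian square, but has no factor whose support has diameter at most $R$.
Scale $A_R$ so that the norms of its coefficients sum to at most $2^{-R}$,
and put
\[
 A=\bigoplus_{R\ge1}A_R\in B(\ell^2)\otimes\C[\Sigma].
\]
Its coefficients are compact. It is a norm limit of hermitian squares in
$B(\ell^2)\otimes_{\max}C^*(G)$, so it is positive there. Suppose $A=B^*B$
with $B$ finitely supported, and choose $R$ at least as large as the
diameter of the support. Restricting the coefficients of $B$ to the $R$th
summand gives a factor of $A_R$ that we have just excluded. \qed

\end{document}
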